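\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Rational tangle surgery via pretzel surfaces]
{Rational tangle surgery via pretzel surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The action of a recombinase on circular DNA is commonly modeled by band surgery. Darcy, Ishihara, Medikonduri and Shimokawa classified the coherent band surgeries that turn a $2$-bridge knot $N(\frac{4mn-1}{2m})$ into an antiparallel $(2,2k)$-torus link. We give a short proof of their theorem. Its main step is to inspect one word in the free group of rank two, and it treats all nontrivial knots in the family at once.
\end{abstract}

\maketitle

\section{Introduction}

A site-specific recombinase cuts two short segments of circular DNA and reconnects them differently. In the tangle model \cite{ES}, the two segments form a tangle that the protein replaces by another one, while the rest of the molecule forms a tangle $U$ that is left alone. The link types of the substrate and the product then give two equations for $U$. The local replacement is usually a band surgery.

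Darcy, Ishihara, Medikonduri and Shimokawa \cite{DIMS} solved these equations when the surgery is coherent and turns a knot $N(\frac{4mn-1}{2m})$ into an antiparallel $(2,2k)$-torus link. They first move the band into a genus one Seifert surface, and we keep this reduction. The problem is then to find the arcs that cut this surface into an unknotted annulus. Their solution uses a theorem of Motegi on twisting trivial knots and a comparison of torus knot parameters. The trefoil and figure eight knots need a further analysis, with positive braids, a Fibonacci recursion and the monodromy.

We replace all of this by one argument. Draw the surface as two disks joined by three twisted ribbons, and consider the ribbon that the arc uses most. If it has three or more half twists, then the group of the resulting annulus has a relator that prevents it from being cyclic. If it has one half twist, then the surface can be redrawn so that the arc is shorter. In the end the arc simply cuts a ribbon, and the tangle $U$ can be read off.

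The proof in \cite{DIMS} is the only earlier proof of the whole theorem that we know. Related classifications cover unknotted curves on Seifert surfaces of many twist knots \cite{DKSTT}, unknotted twisted torus knots \cite{Lee}, and band surgeries between fibered links \cite{BIRS}. None of them is used here. Our test on words is a classical property of primitive elements \cite{CMZ, OZ}, which Cho and Koda, among others, apply to disks in genus two Heegaard splittings \cite{CK}. Words in the free group of the exterior of a pretzel surface are used for a different problem in \cite{MNR}.

In section \ref{tangles} we fix conventions. In section \ref{result} we state the theorem, and in section \ref{xer} we recall its application to Xer recombination. The proof is in section \ref{proof}. In section \ref{summary} we summarize what it uses.

\section{Tangles and band surgery}\label{tangles}

All homeomorphisms of $S^3$ are assumed to preserve orientation. Tangles have two strings and are considered up to isotopy fixing the boundary. We write $T_1+T_2$ for the sum and $N(T)$ for the numerator closure, and we name rational tangles by their fractions \cite{Conway, GK}. The signs are those of \cite{DIMS}. Thus $0$ consists of two horizontal arcs and $\frac10$ of two vertical arcs. The tangle $r$ is a horizontal row of $r$ half twists, and $\frac{-1}{r}$ is a vertical column of $r$ half twists, where right-handed twists count positively.

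The circle product $T\circ(h,0)$ is $T$ with the column $\frac1h$ attached below it, and $T\circ(g,h,0)=(T+g)\circ(h,0)$. For a rational tangle, $\frac ad\circ(h,0)=\frac{a}{d+ha}$.

Let $A_k$ be the unknotted annulus with $k$ full twists. Its oriented boundary is the $(2,2k)$-torus link $N(2k)$ with linking number $-k$. Conversely, every annulus with this oriented boundary is $A_k$. Indeed, its core is isotopic to a boundary component and so is trivial, and the linking number determines the twisting.

A {\em band} for a link $J$ is a rectangle $b$ that meets $J$ in two opposite sides. {\em Band surgery} replaces these sides by the other two and gives a link $J_b$. It is {\em coherent} if the orientations of $J$ and $J_b$ agree away from $b$.

The passage from $K=N(U+0)$ to $N(U+\frac1w)$ is called a {\em $(0,\frac1w)$ move}. For $w=0$ it is band surgery along the flat rectangle between the two arcs of $0$. In general, moving $w$ half twists from one ball to the other turns it into the $(0,\frac10)$ move on $N(U_0+0)$, where
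\[
U_0=U\circ(w,0),\qquad U=U_0\circ(-w,0)
\]
(compare \cite{Darcy}). This defines the band $b$ of the move. We call $U_0$ a {\em normalized tangle} for $(K,b)$.

\begin{lemma}\label{rot}
The pair $(K,b)$, up to homeomorphism of $S^3$, determines $U_0$ up to the $\pi$-rotations about the three coordinate axes.
\end{lemma}

\begin{proof}
The ball $B$ of the $0$ tangle is a regular neighborhood of $b$. A homeomorphism between two such pairs restricts to a map of rectangles that preserves the attaching sides. Up to isotopy there are four such maps, induced by the identity and the three rotations. After composing with one of these and isotoping, we may assume that the homeomorphism is the identity on $B$. On the complementary ball it is then isotopic to the identity relative to the boundary.
\end{proof}

These rotations fix every rational tangle, and flypes carry them through a circle product \cite{GK}. So if $T_1$ and $T_2$ are rational, each rotation takes $(T_1+T_2)\circ(g,h,0)$ to itself or to $(T_2+T_1)\circ(g,h,0)$.

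\section{Statement of Main Theorem: Bands yielding torus links}\label{result}

\begin{thm}[{\cite[Theorem 3.1]{DIMS}}]\label{main}
Let $K=N(\frac{4mn-1}{2m})$ and let $L$ be the link $N(2k)$ with an orientation. Suppose that $N(U+0)=K$ and $N(U+\frac1w)=L$, and that this move is a coherent band surgery. If $|k|>2$, then the linking number of $L$ is not $k$. If the linking number is $-k$, then at least one of the following is true:
\begin{enumerate}
\item $k=m$ and $U=\frac{4mn-1}{2m-w(4mn-1)}$;
\item $k=n$ and $U=\frac{4mn-1}{2n-w(4mn-1)}$;
\item $k=m+n+1$ and $U=(\frac{-1}{2m+1}+\frac{-1}{2n+1})\circ(1,-(w+1),0)$;
\item $k=m+n-1$ and $U=(\frac{-1}{2m-1}+\frac{-1}{2n-1})\circ(-1,-(w-1),0)$.
\end{enumerate}
In $(3)$ and $(4)$ the two summands may appear in either order.
\end{thm}

If one of $m,n$ is zero, then $K$ is trivial whatever the other one is. Since every $N(2k)$ arises from the trivial knot, the statement must then be read as allowing a choice of the free parameter. We show that in this case $U=\frac{-1}{w+2k}$, which is (1) for $(m,n)=(k,0)$. This case is due to Hirasawa and Shimokawa \cite{HS}, and we include the short argument.

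\section{A result on Xer recombination}\label{xer}

Bath, Sherratt and Colloms \cite{BSC} found that Xer converts catenanes $N(2k)$ with linking number $-k$, $k\ge3$, into knots with $2k+1$ crossings. Its local action is modeled by a $(0,-1)$ move. We recall from \cite[Section 4]{DIMS} how Theorem \ref{main} applies. This section is not needed for the proof.

\begin{cor}
Let $k\ge1$. Suppose that a coherent $(0,-1)$ move takes $N(U+0)=N(2k)$, with linking number $-k$, to a knot $N(\frac{4mn-1}{2m})$ with crossing number $2k+1$. Then $m,n>0$, $m+n=k+1$, and $U$ is the sum of $\frac{-1}{2m-1}$ and $\frac{-1}{2n-1}$ in some order.
\end{cor}

\begin{proof}
Reduced alternating diagrams show that the crossing number is even if $mn\le0$ and is $2|m+n|-1$ if $mn>0$. So $mn>0$ and $|m+n|=k+1$. Apply Theorem \ref{main} to $U+(-1)$ with $w=1$. Case (3) is impossible, and case (4) is the assertion. Cases (1) and (2) force $n=1$ and $m=1$ respectively, and then give the same tangle as (4).
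\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $b$ be the band of the move, so that $L=K_b$.

\subsection{Reduction to an arc in a surface}\label{reduction}
This subsection follows \cite{DIMS}.

\begin{thm}[{\cite[Lemma 7.1]{Mu}}]\label{sig}
A coherent band surgery changes the signature by at most $1$.
\end{thm}

The knot $K$ has genus at most one, so $|\sigma(K)|\le2$. If $L$ has linking number $k$ and $|k|>2$, then $|\sigma(L)|=2|k|-1\ge5$. This proves the first assertion of Theorem \ref{main}. From now on $L$ has linking number $-k$, so it bounds $A_k$.

Seifert surfaces may be disconnected but have no closed components. Let $\chi(J)$ be the largest Euler characteristic of a Seifert surface for an oriented link $J$.

\begin{thm}[{\cite[Theorem 1.6]{HS}; see also \cite{ST} and \cite[Theorem 6.6]{DMM}}]\label{hs}
If a coherent band surgery satisfies $\chi(J)<\chi(J_b)$, then $b$ lies in a Seifert surface for $J$ of Euler characteristic $\chi(J)$.
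\end{thm}

In this situation $b$ is a neighborhood of a proper arc in the surface, and cutting along the arc gives a surface bounded by $J_b$.

Let $Q$ be a disk in a $2$-sphere in $S^3$. Attach two ribbons to $Q$, one on each side of the sphere, with their ends alternating around $\partial Q$. If one ribbon forms $A_m$ with $Q$ and the other forms $A_n$, the result is the {\em plumbing} $\Sigma(m,n)$. A ribbon along an unknotted arc in a ball is determined by its twisting. Hence $\Sigma(m,n)$, together with the arcs across its two ribbons, is unique up to homeomorphism of $S^3$.

\begin{thm}[{\cite[Theorem 1]{HT}}]\label{ht}
If $mn\ne0$, then $N(\frac{4mn-1}{2m})$ has genus one, and each of its genus one Seifert surfaces is a plumbing $\Sigma(m,n)$.
\end{thm}

Suppose $mn\ne0$. Then $\chi(K)=-1<0\le\chi(L)$, so $b$ is a neighborhood of a proper arc $\alpha$ in a plumbing $\Sigma(m,n)$. If $\alpha$ were separating, it would be boundary parallel, and $L$ would have the nontrivial knot $K$ as a component. So cutting along $\alpha$ gives an annulus bounded by $L$, which must be $A_k$.

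Call a proper arc in a genus one surface {\em admissible} if cutting along it gives an unknotted annulus. We have to find the admissible arcs in $\Sigma(m,n)$.

\subsection{Pretzel systems}
For odd integers $r_1,r_2,r_3$, the {\em pretzel surface} $F(r_1,r_2,r_3)$ consists of a top disk and a bottom disk in the projection sphere, joined by three vertical ribbons $R_1,R_2,R_3$, where $R_i$ has $r_i$ half twists. Its boundary is $N(\frac{-1}{r_1}+\frac{-1}{r_2}+\frac{-1}{r_3})$. Let $c_i$ be the arc across $R_i$. Cutting along $c_3$ leaves $A_{(r_1+r_2)/2}$, and similarly for $c_1$ and $c_2$.

A {\em pretzel system of type} $(r_1,r_2,r_3)$ on a surface $S\subset S^3$ is the image of $(c_1,c_2,c_3)$ under a homeomorphism of $S^3$ that takes $F(r_1,r_2,r_3)$ to $S$. We denote its arcs by $c_i$ as well. They may be renumbered freely, because every permutation of the three positions is induced by a rotation of $S^3$.

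Collapsing $\partial S$ to a point gives a torus $\mathbb R^2/\mathbb Z^2$ with a marked point. Nonseparating proper arcs, up to isotopy in which the ends may slide along $\partial S$, correspond to primitive vectors $\pm(p,q)$. A pretzel system divides the torus into two triangles. Suppose a nonseparating arc $\alpha$ is not one of the $c_i$. Number the arcs so that the slope of $\alpha$ lies in the interval between the slopes of $c_2$ and $c_3$ that does not contain the slope of $c_1$. In suitable coordinates we then have
\begin{equation}\label{coord}
c_1=(1,-1),\quad c_2=(1,0),\quad c_3=(0,1),\quad \alpha=(p,q),\qquad p,q\ge1 .
\end{equation}
Besides $c_1$, exactly one arc completes $c_2$ and $c_3$ to a triangulation, namely the other diagonal $c_1'=(1,1)$.

\begin{lemma}\label{flip}
Let $\ep=\pm1$. The plumbing $\Sigma(m,n)$ has a pretzel system of type $(\ep,2m-\ep,2n-\ep)$. If $(c_1,c_2,c_3)$ is any system of this type, then $(c_1',c_2,c_3)$ is a system of type $(-\ep,2m+\ep,2n+\ep)$.
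\end{lemma}

\begin{proof}
Draw $F(\ep,2m-\ep,2n-\ep)$ with $R_1$ in the middle. Remove the half twist from $R_1$ by giving the top and bottom disks opposite quarter turns about the core of $R_1$. The two disks and $R_1$ now form a flat disk $Q$ in a plane perpendicular to the page. The ribbons $R_2$ and $R_3$ lie on opposite sides of this plane, and their ends alternate around $\partial Q$. Since $Q\cup R_2=A_m$ and $Q\cup R_3=A_n$, the surface is $\Sigma(m,n)$, with $c_2$ and $c_3$ the arcs across its ribbons.

This holds for both signs. So some homeomorphism of $S^3$ takes $F(-\ep,2m+\ep,2n+\ep)$ to $F(\ep,2m-\ep,2n-\ep)$ and matches the arcs $c_2$ and $c_3$. It takes the remaining arc to $c_1$ or to $c_1'$. Cutting along the image gives $A_{m+n+\ep}$, whereas cutting along $c_1$ gives $A_{m+n-\ep}$. Hence the image is $c_1'$.
\end{proof}

\subsection{The group of the annulus}
We need one fact about free groups.

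\begin{thm}[Magnus \cite{Ma}; see {\cite[Proposition II.5.8]{LS}}]\label{magnus}
If two elements of a free group have the same normal closure, then one is conjugate to the other or to its inverse.
\end{thm}

The following consequence is well known (compare \cite{CMZ, OZ}).

\begin{lemma}\label{signs}
If $\rho$ is a cyclically reduced word and $\langle x,y\mid\rho\rangle$ is infinite cyclic, then $\rho$ does not contain both $x$ and $x^{-1}$.
\end{lemma}

\begin{proof}
Let $\phi\colon\langle x,y\rangle\to\mathbb Z$ be the quotient map. Inverting generators if necessary, assume $\phi(x)\ge0\ge\phi(y)$. Run the Euclidean algorithm on the basis $(u,v)=(x,y)$: as long as $\phi(u)>0>\phi(v)$, replace $u$ by $uv$ if $\phi(uv)\ge0$, and replace $v$ by $uv$ otherwise. The algorithm ends with a basis that contains a positive word $z$ with $\phi(z)=0$. The normal closure of $z$ is then $\ker\phi$. By Theorem \ref{magnus}, $\rho$ is a cyclic permutation of $z$ or of $z^{-1}$.
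\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
If an arc $\alpha$ in $F=F(r_1,r_2,r_3)$ satisfies \eqref{coord} and is admissible, then $r_1=\pm1$.
\end{lemma}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0) grid (3,2);
\foreach \X in {0,1,2} {
  \foreach \Y in {0,1} {\draw[gray,dashed] (\X,\Y+1)--(\X+1,\Y);}
}
\draw[very thick] (0,0)--(3,2) node[right] {$\alpha$};
\node[below] at (0.5,0) {$c_2$};
\node[left] at (0,0.5) {$c_3$};
\begin{scope}[shift={(8.3,1)}]
\draw (-3.6,0)--(3.6,0);
\foreach \X in {-2,0,2} {\draw[fill=white] (\X,0) circle (0.5);}
\node at (-2,0) {$D_2$};
\node at (0,0) {$D_1$};
\node at (2,0) {$D_3$};
\node[above] at (-1,0) {$s_{12}$};
\node[below] at (-1,0) {$x$};
\node[above] at (1,0) {$s_{13}$};
\node[below] at (1,0) {$y$};
\node[above] at (-3.1,0) {$s_{23}$};
\node[above] at (3.1,0) {$s_{23}$};
\end{scope}
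\end{tikzpicture}
\end{center}
\caption{Left: the arc $\alpha=(3,2)$, with the lifts of $c_1$ dashed. Right: the pair of pants $P$. The arc $s_{23}$ passes through infinity.}
\label{fig}
\end{figure}

\begin{proof}
Suppose that $|r_1|=2j+1$ with $j\ge1$. Let $G$ be the fundamental group of the exterior of the annulus obtained by cutting $F$ along $\alpha$. We show that $G$ is not infinite cyclic, so that the annulus is knotted.

\smallskip
{\em The route of $\alpha$.}
Lift $\alpha$ to the segment from $(0,0)$ to $(p,q)$, as in Figure \ref{fig}. The arcs $c_2$ and $c_3$ lift to the square grid, and $c_1$ lifts to the descending diagonals. The segment crosses the descending diagonal once in each square that it traverses. So $\alpha$ runs through the ribbons in the order
\[
R_1,\ R_{i_1},\ R_1,\ \dots,\ R_{i_\ell},\ R_1,\qquad i_1,\dots,i_\ell\in\{2,3\},\quad \ell=p+q-2\ge0 .
\]
Each ribbon leads from one disk to the other, so we can orient $\alpha$ to go down $R_1$ every time. The segment begins and ends at corners opposite $c_1$. Thus the ends of $\alpha$ lie on the edges of the top and bottom disks between $R_2$ and $R_3$.

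\smallskip
{\em The exterior of $F$.}
Write $S^3$ as the union of $S^2\times[0,1]$ and two balls, whose equatorial disks are the top and bottom disks of $F$. Choose disjoint round disks $D_1,D_2,D_3$ centered on the equator of $S^2$. The ribbon $R_i$ is traced out in $D_i\times[0,1]$ by a diameter of $D_i$ that starts on the equator and turns through the angle $r_i\pi$. The two balls and the three cylinders form a thickening of $F$. So the exterior of $F$ is $P\times[0,1]$, where $P$ is $S^2$ with the interiors of the $D_i$ removed.

The equator meets $P$ in three arcs $s_{12},s_{13},s_{23}$, indexed by the disks they join, and these divide $P$ into two hexagons. Cutting $P$ along $s_{12}$ and $s_{13}$ gives a disk. Hence $\pi_1(P\times[0,1])$ is free on two letters $x,y$, and the word of a loop is found by projecting it to $P$ and recording $x^{\pm1}$ at each crossing of $s_{12}$ and $y^{\pm1}$ at each crossing of $s_{13}$. We count a crossing as positive if it goes around $D_1$ in the direction in which $R_1$ turns as it descends.

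\smallskip
{\em The relator.}
The knot $\partial F$ divides the boundary of $P\times[0,1]$ into two copies $F^+$ and $F^-$ of $F$. The two copies $\alpha^\pm\subset F^\pm$ of $\alpha$ form a loop whose two corners lie over $s_{23}$. Cutting $F$ along $\alpha$ adds a $2$-handle to the exterior along this loop. So $G=\langle x,y\mid W_+=W_-\rangle$, where $W_\pm$ is the word of $\alpha^\pm$.

The two copies of the top disk project to the two hexagons, and so do the two copies of the bottom disk. Crossing these disks therefore contributes no letters. A passage through $R_i$ projects to a path that makes $|r_i|$ half turns around $\partial D_i$. For $R_2$ this path misses $s_{13}$, so it contributes a power of $x$. For $R_3$ it misses $s_{12}$, so it contributes a power of $y$. A descent of $R_1$ crosses $s_{12}$ and $s_{13}$ alternately and positively, $2j+1$ times in all. It starts in one hexagon for $F^+$ and in the other for $F^-$. With the sides suitably named, it contributes
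\[
X=(xy)^jx\ \text{ on } F^+,\qquad Y=(yx)^jy\ \text{ on } F^- .
\]
Consequently
\[
W_+=Xg_1X\cdots g_\ell X,\qquad W_-=Yh_1Y\cdots h_\ell Y,
\]
where each $g_i$ and each $h_i$ is a power of $x$ or a power of $y$, possibly trivial. The exponents will not matter.

\smallskip
{\em Cancellation.}
Since $j\ge1$, we have $X=xZx$, where $Z=(yx)^{j-1}y$ is a positive word that begins and ends with $y$. Thus
\[
W_+=x\,Z\,(xg_1x)\,Z\cdots(xg_\ell x)\,Z\,x .
\]
Each factor $xg_ix$ reduces either to the empty word or to a word that begins and ends with $x^{\pm1}$. After these reductions no further cancellation is possible. So the reduced form of $W_+$ begins and ends with $x$, and it contains $y$. By symmetry, the reduced form of $W_-$ begins and ends with $y$, and it contains $x$. With these reduced forms, $W_+W_-^{-1}$ is cyclically reduced and contains both $x$ and $x^{-1}$. By Lemma \ref{signs}, $G$ is not infinite cyclic.
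\end{proof}

\subsection{The admissible arcs and their tangles}

\begin{thm}\label{arcs}
Let $mn\ne0$. Every admissible arc $\alpha$ in $\Sigma(m,n)$ belongs to a pretzel system of type $(\ep,2m-\ep,2n-\ep)$ for $\ep=1$ or $\ep=-1$.
\end{thm}

\begin{proof}
Systems of these two types exist by Lemma \ref{flip}. Among all of them, choose one that minimizes $\sum_i|\det(\alpha,c_i)|$, and let $\ep$ be its sign. Suppose that $\alpha$ does not belong to it, and renumber its arcs as in \eqref{coord}. Lemma \ref{key} gives $r_1=\pm1$. Neither $2m-\ep$ nor $2n-\ep$ equals $-\ep$, because $mn\ne0$. Hence $r_1=\ep$, and $r_2,r_3$ are $2m-\ep$ and $2n-\ep$ in some order. By Lemma \ref{flip}, replacing $c_1$ by $c_1'$ gives a system of the other type. In the sum, this replaces the term $p+q$ by the smaller term $|p-q|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion was proved in subsection \ref{reduction}. By Lemma \ref{rot} and the remark after it, each of the conclusions (1)--(4) depends only on the pair $(K,b)$. So it is enough to find one normalized tangle $U_0$ for this pair and to compute $U=U_0\circ(-w,0)$.

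Suppose first that $mn\ne0$. By subsection \ref{reduction} and Theorem \ref{arcs}, the surgery cuts one ribbon of $F(\ep,2m-\ep,2n-\ep)$. Renumber so that this ribbon is $R_3$, and put $T=\frac{-1}{r_1}+\frac{-1}{r_2}$. Then $K=N(T+\frac{-1}{r_3})$, the surgery replaces the last column by $0$, and $2k=r_1+r_2$.

If $r_3=\ep$, then $k=m+n-\ep$ and $T=\frac{-1}{2m-\ep}+\frac{-1}{2n-\ep}$. The last column is the single crossing $-\ep$, so the surgery is the $(0,\frac1\ep)$ move on $N((T+(-\ep))+0)$. Hence $U_0=T\circ(-\ep,\ep,0)$ and $U=T\circ(-\ep,\ep-w,0)$. This is (3) for $\ep=-1$ and (4) for $\ep=1$.

If $r_3=2n-\ep$, then $k=m$, and $T=\frac{-1}{2m-\ep}+(-\ep)=\frac{-2m\ep}{2m-\ep}$ is rational. A quarter turn of the diagram takes $T$ to $-\frac1T=\ep-\frac1{2m}$ and takes the last column to the row $r_3$. The surgery becomes the $(0,\frac10)$ move on $N((-\frac1T+r_3)+0)$. Hence
\[
U_0=\ep-\frac1{2m}+2n-\ep=\frac{4mn-1}{2m},
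\]
which gives (1). In the same way, $r_3=2m-\ep$ gives (2).

Finally suppose that $mn=0$, so that $K$ is trivial and $\chi(K)=1$. If $k=0$, then $\chi(L)=2$, and by Theorem \ref{hs} the band is a neighborhood of a proper arc in a disk bounded by $K$. If $k\ne0$, then every Seifert surface for $L$ is connected, so $\chi(L)=0$. We then apply Theorem \ref{hs} to the reverse surgery from $L$ to $K$. It places $b$ in an annulus bounded by $L$, which is $A_k$. Since $K$ is connected, $b$ is a neighborhood of an arc joining the two boundary circles. In both cases $(K,b)$ is determined by $k$ up to homeomorphism of $S^3$. The tangle $U_0=\frac{-1}{2k}$ gives such a pair, so $U=\frac{-1}{w+2k}$.
\end{proof}

\section{Summary}\label{summary}

For $mn\ne0$, the four solutions in Theorem \ref{main} are the ways of cutting one ribbon in the pretzel surfaces $F(1,2m-1,2n-1)$ and $F(-1,2m+1,2n+1)$. The proof shares Theorems \ref{sig}, \ref{hs} and \ref{ht} with \cite{DIMS}, where the two pretzel diagrams also appear. Beyond these it needs only Magnus's theorem and standard facts about tangles and arcs in a torus. The new steps are Lemma \ref{key} and the minimal choice in Theorem \ref{arcs}.

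The minimal choice is what removes the special cases. For the figure eight knot, for example, the two types are $(1,1,-3)$ and $(-1,3,-1)$. Each has two entries $\pm1$, so the move of Lemma \ref{flip} can be repeated forever without backtracking. This produces the infinite Fibonacci family of \cite{DIMS, DKSTT}, which our proof never has to list. We have not reproved the finer classification in \cite{DIMS} of bands up to isotopies that preserve $K$ as a set, since Theorem \ref{main} does not need it.

\end{document}
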